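\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\qint}{\int^{*}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\begin{center}
{\LARGE\bf Asymptotic potentials and Green functions\\[2mm] for compact LCK manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A compact locally conformally K\"ahler (LCK) manifold $M$ is covered by a
K\"ahler manifold $\tilde M$ whose deck transformations are homotheties. In
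general $\tilde M$ has no automorphic K\"ahler potential. On Kato surfaces
the obstruction comes from finitely many curves, while on Inoue surfaces and
Oeljeklaus--Toma manifolds it is spread over the whole manifold. We prove a
corresponding dichotomy for all compact non-K\"ahler LCK manifolds, in any
dimension $n$ and for any rank of the monodromy. Either $M$ has a potential
in an asymptotic sense outside a pluripolar set, or $\tilde M$ carries a
negative automorphic plurisubharmonic function of weight $-1/(n-1)$. This
weight is optimal for every $n$. In the second case the Morse--Novikov
cohomology jumps at the Lee class, and the homothety factors satisfy an
algebraic equation over $\mathbb Q$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{LCK manifolds and automorphic potentials}

Throughout the paper, $M$ is a compact connected complex manifold of
dimension $n\ge2$ with an LCK form $\omega$. This means that $\omega$ is
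Hermitian and $d\omega=\theta\wedge\omega$ for a closed 1-form $\theta$,
{\bf the Lee form}. We always assume that $\theta$ is not exact. Let
$\tilde M$ be the smallest covering on which $\theta=-df$. The form
$\tilde\omega=e^f\omega$ is K\"ahler, and the deck group multiplies it by
constants, which form {\bf the monodromy group} $\Gamma\subset\R^{>0}$.

A form on $\tilde M$ has {\bf weight} $a\in\R$ if it equals $e^{af}\eta$
with $\eta$ a form on $M$. On such forms $d$ acts as $d_{a\theta}=d-a\theta$,
and the cohomology of this operator is {\bf the Morse--Novikov cohomology}
$H^*(M,L_a)$. The operator $dd^c$ acts as
\[
D_a\eta:=d_{a\theta}d^c_{a\theta}\eta=e^{-af}dd^c(e^{af}\eta).
\]
A {\bf potential} is a smooth function $\phi>0$ on $M$ with $D_1\phi>0$.

Manifolds with potential are the well understood part of LCK geometry: for
$n\ge3$ they embed in Hopf manifolds \cite{OV}. The search for potentials
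motivated the twisted $dd^c$-lemma of Ornea, Verbitsky and Vuletescu
\cite{OVV}. They proved it for generic $a$ on manifolds with a proper
potential, and conjectured that a potential exists whenever $\omega$ is
$d_\theta$-exact.

Two general results were obtained recently. Pan and Sheng \cite{PS} proved
the generic $dd^c$-lemma on all compact LCK manifolds. Gentili and Otiman
\cite{GO} and Pan, Sheng and You \cite{PSY} proved that $d^c\theta$ is
pseudoeffective. Neither result gives strict positivity, and this cannot be
expected in general. For instance, a curve on which $\theta$ is exact
excludes a potential. The Inoue surfaces and the LCK manifolds of Oeljeklaus
and Toma \cite{OT} have no potential for a different reason: they carry a
nonzero smooth closed positive $(n-1,n-1)$-form of weight $-1$.

Our aim is to show that an obstruction which is not concentrated on a small
set always forces $M$ to resemble these last examples.

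\subsection{Green functions}

\begin{definition}
A {\bf Green function of exponent} $b>0$ is a plurisubharmonic (psh)
function $G<0$ on $\tilde M$, not identically $-\infty$, of weight $-b$.
\end{definition}

The name comes from the theory of class VII surfaces \cite{DO}, where one
also asks $G$ to be pluriharmonic outside a divisor. Such functions are
central in that theory. Chiose and Toma \cite{CT} constructed one on certain
surfaces of K\"ahler rank one. Brunella \cite{Br} characterized the Inoue
surfaces by the existence of a pluriharmonic Green function. Apostolov and
Dloussky \cite{AD} deduced that a surface with $b_1=1$ and a unique Lee class
is a blown-up Inoue surface. These constructions rely on the fact that, for
$n=2$, the forms dual to $(1,1)$-forms are again $(1,1)$-forms.

\subsection{Asymptotic potentials}

If $\phi$ is a potential, the LCK forms $\omega+jD_1\phi$ tend to infinity.
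We take this property as a definition, allowing a small exceptional set.

\begin{definition}\label{def_as}
An {\bf asymptotic potential of weight} $a$ is a sequence of smooth functions
$\phi_j>0$ on $M$ such that
\begin{itemize}
\item the forms $\omega_j=\omega+D_a\phi_j$ are positive on all of $M$;
\item the smallest eigenvalue of $\omega_j$ with respect to $\omega$ tends to
$+\infty$ at every point outside a locally pluripolar set.
\end{itemize}
When the weight is not specified, it is $1$. In this case the $\omega_j$ are
LCK forms in the weighted Bott--Chern class of $\omega$.
\end{definition}

\begin{theorem}\label{structure}
Let $(M,\omega,\theta)$ be a compact LCK manifold of dimension $n\ge2$, with
$\theta$ not exact. Then either $M$ has an asymptotic potential, or all of
the following statements hold.
\begin{description}
\item[(i)] $\tilde M$ carries a Green function of exponent $\frac1{n-1}$.
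\item[(ii)] No form $t\theta$ with $0<t<1$ is the Lee form of an LCK metric.
\item[(iii)] The class of $\omega$ in $H^2(M,L_1)$ is nonzero, and
$\dim H^2(M,L_1)>\dim H^2(M,L_t)$ for all $t\ne1$ close to $1$.
\item[(iv)] The elements of a basis of\/ $\Gamma$ are algebraically dependent
over $\mathbb Q$. In particular, if\/ $\Gamma\cong\Z$, it consists of
algebraic numbers.
\end{description}
For every $n$, the exponent in {\rm(i)} cannot be increased.
\end{theorem}

Thus an asymptotic potential exists as soon as the negative psh functions on
$\tilde M$ are constant, or the monodromy is generic. A version for the
weights $0<a\le1$ is given in Theorem \ref{main}. As an application, we
extend the theorem of Chiose and Toma to LCK manifolds of any dimension
(Corollary \ref{semipos}).

The exceptional set in Definition \ref{def_as} cannot be omitted, since it
contains almost all points of any curve on which $\theta$ is exact. We do not
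prove that it can be chosen analytic. In particular, for exact $\omega$ we
obtain only an asymptotic form of the conjecture of \cite{OVV}. Nor do we
classify the manifolds of the second kind when $n\ge3$.

The proof uses a Monge--Amp\`ere equation to move volume from the large end
of $\tilde M$ towards its small end. This is a form of the mass concentration
of Demailly and P\u aun \cite{DP}. The resulting metric has a large
determinant. When there is no Green function, its K\"ahler potential is too
small for this determinant to come from only $n-1$ eigenvalues, so all
eigenvalues are large. To pass from the determinant to a lower bound for the
metric, we use duality as in Lamari \cite{La}, together with the method of
Chiose \cite{Chi} and Popovici \cite{Po}.

\section{Locally conformally K\"ahler geometry and pluripotential theory}

This section collects the tools we need. We write $dd^c=2i\partial\bar\partial$.
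The forms $df$, $d^cf$ and $dd^cf=d^c\theta$ descend to $M$.

\subsection{Positivity of the Lee class}

\begin{theorem}[{\cite[Theorem 1.1]{GO}, \cite[Corollary 3.6]{PSY}}]\label{psef}
The Bott--Chern class of $d^c\theta$ is pseudoeffective. That is, there is a
quasi-psh function $\psi_0\le0$ on $M$ such that $f+\psi_0$ is psh on
$\tilde M$.
\end{theorem}

A conformal change of $\omega$ adds to $f$ a function on $M$, and preserves
$\tilde\omega$ and the weights. It does not affect the existence of Green
functions. It does not affect the existence of asymptotic potentials either,
because the $\phi_j$ may be multiplied by a small constant. We use this
freedom to assume, in Section \ref{sec_main}, that
\begin{equation}\label{gauge}
dd^cf\wedge\omega^{n-1}>0 .
\end{equation}
To achieve this, first make $\omega$ Gauduchon \cite{Ga}. By Stokes' formula,
\[
\int_M dd^cf\wedge\omega^{n-1}=(n-1)\int_M df\wedge d^cf\wedge\omega^{n-1}>0 .
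\]
Hence $dd^c(f+h)\wedge\omega^{n-1}=c\,\omega^n$ for some $h\in C^\infty(M)$ and
a constant $c>0$, and we replace $\omega$ by $e^{-h}\omega$.

\subsection{Green functions and duality}

\begin{lemma}\label{dual}
If there is no Green function of exponent $b$, then there is a smooth
strictly positive $(n-1,n-1)$-form $S$ on $M$ with $D_bS>0$.
\end{lemma}

\begin{proof}
Otherwise the convex cone $\{D_bS : S>0\}$ misses the open cone of volume
forms. The Hahn--Banach theorem gives a nonzero distribution $g\ge0$ with
$\langle g,D_bS\rangle\le0$ for all $S>0$. This means that $D_{-b}g\le0$.
Therefore $-e^{-bf}g$ is represented by a psh function on $\tilde M$. It has
weight $-b$, and it is negative by the maximum principle.
\end{proof}

\subsection{Monge--Amp\`ere equations and regularization}

\begin{theorem}[\cite{Che}]\label{cherrier}
Let $(Y,\beta)$ be a compact Hermitian manifold of dimension $n$, $\nu$ a
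smooth volume form, and $\lambda>0$. There is a smooth function $u$ with
$\beta+dd^cu>0$ and $(\beta+dd^cu)^n=e^{\lambda u}\nu$.
\end{theorem}

\begin{theorem}[\cite{BK}]\label{reg}
Let $v$ be a locally bounded quasi-psh function on a Hermitian manifold
$(Y,\beta)$.
\begin{description}
\item[(i)] Suppose that $dd^cv\ge\gamma$ for a continuous form $\gamma$. On
any relatively compact open set, $v$ is a decreasing limit of smooth
functions $v_j$ with $dd^cv_j\ge\gamma-\epsilon_j\beta$, where $\epsilon_j\to0$.
\item[(ii)] Consider the radial convolutions of $v$ of radius $\delta$ in two
holomorphic charts. Their difference tends to $0$ locally uniformly on the
overlap as $\delta\to0$.
\end{description}
\end{theorem}

We also use the {\bf Chern--Levine--Nirenberg (CLN) inequality}
\cite[Ch.~III, (3.3)]{D}. Let $u_1,\dots,u_l$ be smooth functions on a
coordinate ball, with $|u_i|\le K_i$ and $K_i\omega+dd^cu_i\ge0$. Then the
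mass of $\omega^{n-l}\wedge\bigwedge_i(K_i\omega+dd^cu_i)$ on a smaller ball
is at most $CK_1\cdots K_l$, where $C$ depends only on the balls and on
$\omega$.

\section{Construction of asymptotic potentials}\label{sec_main}

\subsection{Main result: the existence theorem}

\begin{theorem}\label{main}
Assume one of the following conditions.
\begin{description}
\item[(I)] $0<a\le1$, and there is no Green function of exponent
$\frac a{n-a}$.
\item[(II)] $a=1$, and $M$ carries a Hermitian form $\sigma$ with
$D_t\sigma=0$ for some $0<t<1$.
\end{description}
Then $M$ has an asymptotic potential of weight $a$.
\end{theorem}

We first fix the notation and state the three steps of the proof. They are
carried out in the subsections which follow.

\medskip\noindent{\bf The exponents.}
Choose $0<b<b'$ and a strictly positive $(n-1,n-1)$-form $S$ with $D_bS>0$,
as follows. In case (I), apply Lemma \ref{dual} to the exponent
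$\frac a{n-a}$. The condition $D_bS>0$ is open in $b$, so we can take
$b<b'<\frac a{n-a}$. In case (II), take $b=n$, $b'=n+1$ and $S=\omega^{n-1}$;
then $D_bS>0$ by \eqref{gauge}. For a large integer $k$, put
\[
\Lambda=e^{(1+b')k},\qquad \lambda=1/\Lambda .
\]

\medskip\noindent{\bf The coverings.}
When $\Gamma$ has rank greater than one, $f$ is not proper. For this reason
we work on cyclic coverings which are only approximately K\"ahler.

For each integer $q\ge1$, choose a closed form $\theta_q$ with periods in
$\frac1q\Z$ such that $\theta_q-\theta=O(1/q)$ in $C^\infty$. Let
$p:X_q\to M$ be the associated, possibly disconnected, covering with group
$\frac1q\Z$. It carries a proper function $\tau$ with $d\tau=-\theta_q$,
which maps each fibre of $p$ bijectively onto a coset of $\frac1q\Z$. Set
\[
\beta=e^\tau\omega,\qquad \beta_u=\beta+dd^cu,\qquad \qint=\frac1q\int_{X_q}.
\]
For a fixed form $\eta$ on $M$ and a fixed $s\in\R$, we have, in $C^\infty$,
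\begin{equation}\label{approx}
\begin{gathered}
d\beta=e^\tau O(1/q),\qquad dd^c\tau=dd^cf+O(1/q),\\
dd^c(e^{s\tau}\eta)=e^{s\tau}\bigl(D_s\eta+O(1/q)\bigr).
\end{gathered}
\end{equation}
By Theorem \ref{psef}, the function $\psi=\tau+\psi_0$ satisfies
$\psi\le\tau$ and $dd^c\psi\ge-O(1/q)\,\omega$.

A {\bf layer} is a set $\{s<\tau\le s+1\}$. It meets each fibre in exactly
$q$ points, and it is covered by $O(q)$ lifts of finitely many fixed small
balls of $M$. Hence the CLN inequality bounds the $\qint$-mass on a layer,
with a constant independent of $s$ and $q$, provided its hypotheses hold on
$\{s-1\le\tau\le s+2\}$.

\medskip\noindent{\bf The equation.}
Fix a small coordinate ball $B\subset M$ on whose closure the oscillation of
$f$ is less than $\frac12$. Let $R$ be a smooth semipositive
$(n-1,n-1)$-form with compact support in $B$, normalized by
$\int_M R\wedge\omega=1$.

Let $B_q\subset X_q$ be the union of the $q$ sheets over $B$ at whose centres
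$\tau\in(-\frac32,-\frac12]$. For large $q$ we have
$B_q\subset\{-2<\tau<0\}$. Put $\mu=e^{nk}R\wedge\omega$ on $B_q$ and $\mu=0$
elsewhere, so that $\qint\mu=e^{nk}$.

For a large integer $N$, the set $W=\{|\tau|\le N\}$ embeds in the compact
manifold $X_q/3N\Z$. Extend $\beta|_W$ to a Hermitian form on this manifold
and apply Theorem \ref{cherrier}. We obtain a smooth function $u$ such that
\begin{equation}\label{MA}
\beta_u>0,\qquad \beta_u^n=e^{\lambda u}(\beta^n+\mu)\qquad\text{on }W .
\end{equation}
As in \cite{Be}, the factor $e^{\lambda u}$ plays the role of an obstacle.
Evaluating the equation at the extrema of $u$ on the compact manifold, we get
\begin{equation}\label{bounded}
-A\le u\le0,
\end{equation}
where $A$ depends only on $k$ and $R$.

\medskip\noindent{\bf The order of the parameters.}
One more large integer $m$ will serve to cut off at $|\tau|=m$. With $k$ and
$R$ fixed, we take $m\ll N\ll q$. The symbol $o(1)$ denotes a quantity $x$
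with
\[
\lim_{m\to\infty}\limsup_{N\to\infty}\limsup_{q\to\infty}|x|=0 .
\]
Positive constants $c$, $C$ are independent of $k,R,m,N,q$. Constants $C'$
may depend on $k$ and $R$, but not on $m,N,q$. Finally, fix a smooth function
$\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$,
and put $\chi_m=\chi(|\tau|-m)$.

\medskip\noindent{\bf Step 1: the size of the solution.}
The bound \eqref{bounded} depends on $R$. The form $S$ gives an integral
bound which does not.

\begin{proposition}\label{size}
$\displaystyle\qint_{-2\le\tau\le0}|u|\,\omega^n\le Ce^{(1+b)k}+o(1)$.
\end{proposition}

\noindent{\bf Step 2: the mixed volume.}

\begin{proposition}\label{mixed}
We have
\[
\qint_{\{-2\le\tau\le0,\ u\ge-\Lambda\}}\omega\wedge\beta_u^{n-1}\le CP_k+o(1),
\]
where $P_k=\Lambda^{n-1}$ in case {\rm(I)} and $P_k=e^{(n-1+t)k}$ in case
{\rm(II)}.
\end{proposition}

\noindent{\bf Step 3: the Poincar\'e series.}
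We truncate $u$ and sum over the deck group. The truncation loses an amount
of positivity of order $k\Lambda^{1-a}$, while the concentrated volume gains
an amount of order $e^{nk}/P_k$. The theorem will follow from
\begin{equation}\label{ratio}
K_k:=\frac{e^{nk}}{k\Lambda^{1-a}P_k}\longrightarrow\infty\qquad(k\to\infty).
\end{equation}
This holds in case (I) because $(1+b')(n-a)<n$, and in case (II) because
$t<1$.

\subsection{Proof of Step 1: the size of the solution}

We begin by showing that $u$ is negligible at the upper cut-off.

\begin{lemma}\label{decay}
For $m$ large and $N\ge2m+2$, we have $|u|\le C'e^{-(n+1)m}$ on
$\{m\le\tau\le m+1\}$.
\end{lemma}

\begin{proof}
For $\tau_0>0$, consider on $\{\tau_0\le\tau\le N\}$ the function
\[
h=-A\bigl(e^{-(n+1)(\tau-\tau_0)}+e^{(n+1)(\tau-N)}\bigr).
\]
It satisfies $-2A\le h<0$ and $dd^ch\ge Ce^{-\tau_0}h\,\beta$. Choose
$\tau_0$, depending on $A$ and $\lambda$, so large that
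$1+Ce^{-\tau_0}s\ge e^{\lambda s/n}$ for $s\in[-2A,0]$. Then $\beta_h>0$ and
$\beta_h^n\ge e^{\lambda h}\beta^n$.

On this region $\mu=0$, and on its boundary $h\le-A\le u$. At an interior
maximum of $h-u$ we have $\beta_h\le\beta_u$, hence
$e^{\lambda h}\le e^{\lambda u}$. Therefore $h\le u\le0$.
\end{proof}

The form $\Theta:=(1-e^{\lambda u})\beta^n\ge0$ measures the volume which has
been removed from $\beta^n$. The next lemma says that none of it escapes
through the small end. This is where Theorem \ref{psef} is essential.

\begin{lemma}\label{mass}
$\displaystyle\qint_{|\tau|\le m+1}\Theta\le e^{nk}+o(1)$.
\end{lemma}

\begin{proof}
Fix $m$ and $0<\eta<1$. For $\epsilon>0$, put
\[
v_0=\max\bigl(\epsilon(\psi-e^\tau)-2\eta,\ -A-3\bigr).
\]
We have $\psi-e^\tau\le-|\tau|$, and
$\beta+dd^cv_0\ge(1-C\epsilon)\beta$ near $W$ when $q$ is large. Choose first
$\epsilon$ small, then $N$ large, then $q$ large, and regularize $v_0$ by
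Theorem \ref{reg} (i). We obtain a smooth function $v\ge v_0$ on $W$ with the
following properties:
\begin{itemize}
\item $v\le-\eta$ on $W$, and $v<-A$ where $|\tau|\ge N-2$ (by Dini's lemma);
\item $\beta_v>0$ and $\beta_v^n\ge e^{-\lambda\eta}\beta^n$;
\item $\qint_{\{|\tau|\le m+1,\ v<-3\eta\}}\beta^n\le\eta$ (because
$\psi_0\in L^1(M)$).
\end{itemize}
Let $\Phi$ be a smooth convex function with $\Phi=0$ on $(-\infty,0]$ and
$\Phi'=1$ on $[\eta,\infty)$. The function $\Phi(v-u)$ is supported in
$\{|\tau|\le N-2\}$. With
$Q=\sum_{j=0}^{n-1}\beta_v^j\wedge\beta_u^{n-1-j}$, we have
\[
\qint\Phi'(v-u)\,(\beta_v^n-\beta_u^n)\le\qint dd^c\bigl(\Phi(v-u)\bigr)\wedge Q
=\qint\Phi(v-u)\,dd^cQ .
\]
Each term of $dd^cQ$ is a product of copies of $\beta_u$ and $\beta_v$ with
either $dd^c\beta$ or $d\beta\wedge d^c\beta$. Since $|u|,|v|\le A+3$, the
CLN inequality and \eqref{approx} show that the right-hand side tends to $0$
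as $q\to\infty$.

On $\{u<v\}$ we have
$\beta_v^n-\beta_u^n\ge(e^{-\lambda\eta}-e^{\lambda u})\beta^n-\mu$, and the
first term on the right is nonnegative. Moreover, $\Phi'(v-u)=1$ where
$u\le-4\eta$ and $v\ge-3\eta$. Hence
\[
\limsup_{q\to\infty}\qint_{\{|\tau|\le m+1,\ u\le-4\eta,\ v\ge-3\eta\}}
(e^{-\lambda\eta}-e^{\lambda u})\beta^n\le e^{nk}.
\]
This integral differs from $\qint_{|\tau|\le m+1}\Theta$ by at most
$Ce^{nm}\eta$. As $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{outer}
Uniformly for $k\le j\le m-1$, we have
\[
\qint_{j\le\tau\le j+1}|u|\,\omega^n\le Ce^{-(n-1)j}\bigl(e^{nk}+o(1)\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{MA} and the inequality of arithmetic and geometric means,
$\beta_u\wedge\beta^{n-1}\ge e^{\lambda u/n}\beta^n\ge e^{\lambda u}\beta^n$.
In other words,
\[
-dd^cu\wedge\beta^{n-1}\le\Theta .
\]
Take a smooth function $g:\R\to[0,1]$ with bounded derivatives such that
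$g=0$ on $(-\infty,-1]$, $g'>0$ on $(-1,\infty)$, and $g''\ge-\epsilon_0g'$.
If $\epsilon_0>0$ is small enough, \eqref{gauge} and \eqref{approx} give
\[
dd^c\bigl(g(\tau-j)\bigr)\wedge\omega^{n-1}\ge c\,g'(\tau-j)\,\omega^n
\]
for large $q$. Integrating by parts and using Lemma \ref{mass}, we find
\[
\qint|u|\,dd^c\bigl(\chi_m\,g(\tau-j)\,\beta^{n-1}\bigr)
=-\qint\chi_m\,g(\tau-j)\,dd^cu\wedge\beta^{n-1}\le e^{nk}+o(1).
\]
On the left, the terms containing a derivative of $\beta$ are $o(1)$ by
\eqref{approx}. Those containing a derivative of $\chi_m$ are $o(1)$ by
Lemma \ref{decay}. The remaining term is at least
$c\,e^{(n-1)j}\qint_{j\le\tau\le j+1}|u|\,\omega^n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{size}]
Put $S'=\chi_m\,\chi(\tau-k)\,e^{b\tau}S$. Since $-dd^cu\le\beta$,
\[
\qint|u|\,dd^cS'=-\qint dd^cu\wedge S'\le\qint\beta\wedge S'\le Ce^{(1+b)k}.
\]
On $\{-m\le\tau\le k\}$ we have $dd^cS'\ge c\,e^{b\tau}\omega^n$ for large
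$q$, because $D_bS>0$. Two more layers contribute to the left-hand side. The
contribution of $\{k\le\tau\le k+1\}$ is at most $Ce^{(1+b)k}+o(1)$ in
absolute value, by Lemma \ref{outer} with $j=k$. That of
$\{-m-1\le\tau\le-m\}$ is at most $CAe^{-bm}=o(1)$.
\end{proof}

\subsection{Proof of Step 2: the mixed volume}

\begin{proof}[Proof of Proposition \ref{mixed} in case {\rm(I)}]
The function $\Lambda e^{\lambda u}$ takes values in $[0,\Lambda]$, and
\[
\beta+dd^c(\Lambda e^{\lambda u})\ge e^{\lambda u}\beta_u .
\]
On $\{u\ge-\Lambda\}$ the right-hand side is at least $e^{-1}\beta_u$. Apply
the CLN inequality to $n-1$ copies of $\Lambda e^{\lambda u}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mixed} in case {\rm(II)}]
Put $\hat\sigma=e^{t\tau}\sigma$ and
$Q'=\sum_{j=0}^{n-2}\beta_u^j\wedge\beta^{n-2-j}$. We claim that
\begin{equation}\label{conserve}
\qint\chi_m\,\hat\sigma\wedge(\beta_u^{n-1}-\beta^{n-1})
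=\qint u\,dd^c(\chi_m\,\hat\sigma\wedge Q')=o(1).
\end{equation}
All terms in the middle are estimated by the CLN inequality. Those containing
$dd^c\hat\sigma$ or a derivative of $\beta$ are $o(1)$, by \eqref{approx} and
$D_t\sigma=0$. The others contain a derivative of $\chi_m$. They contribute
at most $C'e^{-tm}$ near $\tau=-m$. Near $\tau=m$ they contribute at most
$C'e^{-(n+1)m}e^{(n-2+t)m}$, by Lemma \ref{decay}. This proves
\eqref{conserve}.

Next we bound the integrand from below on $\{\tau\ge k\}$, where $\mu=0$.
Take a $\beta$-unitary frame in which $\beta_u$ is diagonal. Its eigenvalues
$h_i$ have product $e^{\lambda u}$. The diagonal entries $\sigma_i$ of
$\hat\sigma$ lie in $(0,Ce^{(t-1)\tau}]$, and
\[
\hat\sigma\wedge(\beta_u^{n-1}-\beta^{n-1})
=\frac1n\sum_i\sigma_i\Bigl(\frac{e^{\lambda u}}{h_i}-1\Bigr)\beta^n .
\]
Since $e^{\lambda u}/h_i+h_i\ge2e^{\lambda u/2}\ge2e^{\lambda u}$, the
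expression in brackets is at least $-(h_i-1)-2(1-e^{\lambda u})$. Therefore
\[
\hat\sigma\wedge(\beta_u^{n-1}-\beta^{n-1})
\ge-e^{(n-2+t)\tau}\,dd^cu\wedge\Xi-Ce^{(t-1)\tau}\Theta ,
\]
where $\Xi$ is a fixed form on $M$, a constant multiple of the Hodge dual of
$\sigma$ with respect to $\omega$.

Multiply this inequality by $\chi_m\,(1-\chi(\tau-k))$ and integrate, moving
$dd^c$ off $u$. By Lemmas \ref{decay}, \ref{mass} and \ref{outer}, the result
is at least
\[
-Ce^{nk}\sum_{j\ge k}e^{(t-1)j}-o(1)\ge-Ce^{(n-1+t)k}-o(1).
\]
Subtracting it from \eqref{conserve}, we obtain
\[
\qint\chi_m\,\chi(\tau-k)\,\hat\sigma\wedge\beta_u^{n-1}
\le\qint_{\tau\le k+1}\hat\sigma\wedge\beta^{n-1}+Ce^{(n-1+t)k}+o(1).
\]
The integral on the right is also at most $Ce^{(n-1+t)k}$. Finally,
$\hat\sigma\ge c\,\omega$ on $\{-2\le\tau\le0\}$.
\end{proof}

\subsection{Proof of Step 3: the Poincar\'e series}

Let $\mathcal K_k$ be the set of pairs $(\phi,v)$, where $\phi\in L^\infty(M)$
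and $v$ is a quasi-psh function on $B$, such that
\[
\begin{gathered}
0\le\phi\le C_k,\qquad \omega+D_a\phi\ge0,\\
v\le0,\qquad dd^cv\ge-\omega/k,\qquad \|v\|_{L^1(B)}\le C/k .
\end{gathered}
\]
The constants are those produced by the next proof; $C_k$ depends on $k$, but
not on $R$. This set is convex, and compact in the topology of distributions.

\begin{lemma}\label{oneR}
For all large $k$ and every $R$ as above, there is $(\phi,v)\in\mathcal K_k$
with
\begin{equation}\label{tested}
\int_M R\wedge(\omega+D_a\phi)\ge cK_k\int_M(1+2v)\,R\wedge\omega .
\end{equation}
\end{lemma}

\begin{proof}
Take $m\ll N\ll q$ so large that the terms $o(1)$ in Propositions \ref{size}
and \ref{mixed} are at most $1$.

\smallskip\noindent\emph{Truncation.}
Put $w=\lambda u+\psi/k$, so that $w\le\tau/k$. Let $H$ be a smooth convex
function with $H=0$ on $(-\infty,-2]$ and $H'=1$ on $[-1,\infty)$. Then
$H(w)$ and $H'(w)$ vanish on $\{\tau\le-2k\}$. Whenever $dd^cw\ge\gamma$ with
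$\gamma$ continuous, we have $dd^cH(w)\ge H'(w)\gamma$, as one sees by local
convolution. For large $q$, this gives
\begin{equation}\label{Hw}
dd^c\bigl(\Lambda H(w)\bigr)\ge H'(w)(dd^cu-\beta)\ge H'(w)\,\beta_u-2\beta .
\end{equation}
Set $\ell=\log((n+7)\Lambda)$, so that $\ell=O(k)$, and define
\[
U=\chi(\tau-\ell-1)\cdot\max\bigl(\Lambda H(w),\ e^\tau-\Lambda\bigr).
\]
On $\{\ell\le\tau\le\ell+2\}$ we have $H(w)\le2+(\ell+2)/k\le n+5$. Hence the
maximum equals the smooth function $e^\tau-\Lambda$ there. On $\{\tau<1\}$ we
have $U=\Lambda H(w)$. It follows that $0\le U\le C\Lambda$, that $U$ is
supported in $\Sigma=\{-2k\le\tau\le\ell+2\}$, and, by \eqref{Hw}, that
\begin{equation}\label{ddcU}
dd^cU\ge\mathbf 1_E\,\beta_u-C\,\mathbf 1_\Sigma\,\beta,
\qquad\text{where } E:=B_q\cap\{w\ge-1\}.
\end{equation}

\smallskip\noindent\emph{Summation.}
Put $\phi_q=\frac1q\,p_*(e^{-a\tau}U)$. This is a nonnegative function on
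$M$, bounded in terms of $k$ alone. Let $D_{a,q}$ be the operator $D_a$
formed with $\theta_q$ in place of $\theta$. Then
$D_{a,q}\phi_q=\frac1q\,p_*(e^{-a\tau}dd^cU)$.

The set $\Sigma$ is covered by $O(k)$ layers, and
$e^{-a\tau}\beta\le C\Lambda^{1-a}\omega$ on it. On $E$ we have
$e^{-a\tau}\ge1$. Thus \eqref{ddcU} gives
\begin{equation}\label{summed}
\kappa\,\omega+D_{a,q}\phi_q\ge\tfrac1q\,p_*(\mathbf 1_E\,\beta_u)\ge0,
\qquad\text{where } \kappa=Ck\Lambda^{1-a}.
\end{equation}

Let $v_q$ be the average of $w$ over the $q$ sheets of $B_q$, viewed as a
function on $B$. We have $v_q\le0$ and
$dd^cv_q\ge-(\lambda+O(1/q))\,\omega\ge-\omega/k$. By Proposition \ref{size},
\[
\|v_q\|_{L^1(B)}\le Ce^{(b-b')k}+C/k\le C/k .
\]

\smallskip\noindent\emph{The gain.}
Diagonalizing $\beta_u$ with respect to $\omega$, one obtains the pointwise
inequality of \cite{Po}, in which volume forms are treated as densities:
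\[
(R\wedge\beta_u)\cdot(\omega\wedge\beta_u^{n-1})
\ge\tfrac1n\,(R\wedge\omega)\cdot\beta_u^n .
\]
On $E$ we have $\psi\le0$, hence $\lambda u\ge w\ge-1$. By \eqref{MA}, this
implies $\beta_u^n\ge e^{nk-1}R\wedge\omega$ on $E$. The Cauchy--Schwarz
inequality and Proposition \ref{mixed} now give
\[
\qint_ER\wedge\beta_u\ge c\,\frac{e^{nk}}{P_k}\,x^2,
\qquad\text{where } x=\qint_ER\wedge\omega .
\]
On $B_q$ we have $w\le0$, so $\mathbf 1_E\ge1+w$ there. Consequently
\[
x^2\ge2x-1\ge\int_M(1+2v_q)\,R\wedge\omega .
\]
Combine this with \eqref{summed} and let $q\to\infty$. A limit point
$(\phi,v)$ of the pairs $(\phi_q/\kappa,\,v_q)$ lies in $\mathcal K_k$ and
satisfies \eqref{tested}.
\end{proof}

\begin{lemma}\label{allR}
For all large $k$, there is $(\phi,v_k)\in\mathcal K_k$ such that, as
currents on $B$,
\[
\omega+D_a\phi\ge cK_k(1+2v_k)\,\omega .
\]
\end{lemma}

\begin{proof}
Let $F_R(\phi,v)$ be the left-hand side of \eqref{tested} minus the
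right-hand side. It is linear in $R$, and continuous and affine on
$\mathcal K_k$. We need a point at which all the $F_R$ are nonnegative. By
compactness it suffices to treat finitely many forms $R_1,\dots,R_l$.

Suppose that the image of $\mathcal K_k$ under $(F_{R_1},\dots,F_{R_l})$
misses $[0,\infty)^l$. Separating these two convex sets, we find a convex
combination $R$ of the $R_i$ with $F_R<0$ on $\mathcal K_k$. This contradicts
Lemma \ref{oneR}.
\end{proof}

\begin{lemma}\label{smooth}
Let $B'\Subset B$. For all large $k$, there is a smooth function $\phi_k>0$ on
$M$ such that $D_a\phi_k\ge-C\omega$ everywhere, and
$D_a\phi_k\ge(cK_k-C)\,\omega$ at each point of $B'$ where $v_k\ge-\frac14$.
\end{lemma}

\begin{proof}
This is Richberg's gluing, as used in \cite{BK}. Choose finitely many
coordinate balls $V_i'\Subset V_i$, relatively compact in their charts, such
that the $V_i'$ cover $M$, and each $V_i$ meeting $B'$ is relatively compact
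in $B$. Choose smooth functions $\xi_i:V_i\to[1,4]$, equal to $4$ on $V_i'$
and to $1$ near $\partial V_i$. These choices do not depend on $k$.

Let $\phi$ be given by Lemma \ref{allR}. In each chart, $e^{af}\phi$ is a
bounded quasi-psh function. Let $g_i$ be $e^{-af}$ times its convolution of
radius $\delta$. For $\delta$ small enough, the following holds.
\begin{itemize}
\item $g_i\ge0$ and $D_ag_i\ge-2\omega$ on $V_i$.
\item $\omega+D_ag_i\ge\frac13cK_k\,\omega$ at the points of $V_i\cap B'$
where $v_k\ge-\frac14$. Indeed, $v_k\le0$, and its convolution is at least
$v_k-O(\delta^2)$.
\item $|g_i-g_j|\le1$ on $V_i\cap V_j$, by Theorem \ref{reg} (ii).
\end{itemize}

For positive numbers $x_i$, let $\mathsf M(x)$ be the expectation of
$\max_i s_ix_i$, where the $s_i$ are independent and have a smooth density
supported in $[1-\epsilon,1+\epsilon]$. The function $\mathsf M$ is smooth,
convex, nondecreasing and homogeneous of degree one. The sum of its partial
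derivatives lies in $[1-\epsilon,1+\epsilon]$. It ignores the variables which
are smaller than $\frac{1-\epsilon}{1+\epsilon}\max_ix_i$.

Put $\phi_k=\mathsf M(g_i+\xi_i)$, using at each point the indices $i$ for
which $V_i$ contains that point. For small $\epsilon$, the $i$-th variable is
ignored near $\partial V_i$, so $\phi_k$ is smooth. By homogeneity and
convexity,
\[
D_a\phi_k\ge\sum_i\partial_i\mathsf M\cdot D_a(g_i+\xi_i),
\]
which gives both inequalities.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $k$ run through the large powers of $2$. By the definition of
$\mathcal K_k$, the series $\sum_kv_k$ converges to an integrable quasi-psh
function on $B$. At any point outside its polar set, $v_k\ge-\frac14$ for all
but finitely many $k$. By Lemma \ref{smooth} and \eqref{ratio}, the forms
$D_a\phi_k$ tend to $+\infty$ at all such points of $B'$.

Cover $M$ by finitely many balls $B'$ and add up the corresponding functions
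$\phi_k$. Since $D_a\phi_k\ge-C\omega$ everywhere, a small fixed multiple of
this sum is an asymptotic potential of weight $a$.
\end{proof}

\section{LCK manifolds without asymptotic potential}

We now deduce the results stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{structure} {\rm(i)--(iv)}]
Suppose that $M$ has no asymptotic potential. Statement (i) follows from case
(I) of Theorem \ref{main} with $a=1$.

If a real 2-form $\Omega$ is $d_{t\theta}$-closed, its $(1,1)$-part $\sigma$
satisfies $D_t\sigma=0$. By case (II), $\sigma$ cannot be positive when
$0<t<1$. This proves (ii). It also shows that $\omega$ is not a uniform limit
of $d_{t\theta}$-closed forms as $t\uparrow1$.

Write $\omega=h+d_\theta\eta$, where $h$ is harmonic for the Laplacian of
$d_\theta$. Let $\Pi_t$ be the harmonic projection for $d_{t\theta}$ on
2-forms. If $h=0$, or if $\dim H^2(M,L_t)$ is constant near $t=1$, then the
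$d_{t\theta}$-closed forms $\Pi_th+d_{t\theta}\eta$ converge to $\omega$.
Both possibilities are therefore excluded.

Let $c_1,\dots,c_r$ be a basis of $\Gamma$. Using a triangulation, one
computes $H^*(M,L_t)$ from matrices with entries in
$\Z[x_1^{\pm1},\dots,x_r^{\pm1}]$, evaluated at $x_i=c_i^t$. Their ranks are
constant on a punctured neighbourhood of $t=1$, and can only drop at $t=1$.
By the previous paragraph, one of the two ranks which determine $\dim H^2$
does drop. This proves (iii). It also gives a minor which is a nonzero
Laurent polynomial and vanishes at $(c_1,\dots,c_r)$, which proves (iv).
\end{proof}

By the Hahn--Banach theorem, the inequality $D_1\phi>0$ has no smooth
solution exactly when there is a nonzero positive $(n-1,n-1)$-current $T$ on
$M$ with $D_{-1}T=0$. Theorem \ref{structure} applies whenever such an
obstruction is not concentrated on a small set.

\begin{corollary}\label{currents}
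Let $T$ be a positive $(n-1,n-1)$-current on $M$ with $D_{-1}T=0$, which is
not carried by a locally pluripolar set. Then $M$ has no asymptotic
potential, and {\rm(i)--(iv)} of Theorem \ref{structure} hold.
\end{corollary}

\begin{proof}
For an asymptotic potential we would have
$\int_MT\wedge\omega_j=\int_MT\wedge\omega$ for all $j$. By Fatou's lemma,
$T$ would have no mass on the set where $\omega_j\to+\infty$.
\end{proof}

The following consequence is a version of \cite[Theorem 3.1]{CT} in arbitrary
dimension.

\begin{corollary}\label{semipos}
Suppose that $\nu=d^c\theta$ is semipositive and that
$df\wedge d^cf\wedge\nu^{n-1}=0$. Then $M$ has no asymptotic potential. In
particular, $\tilde M$ has a Green function of exponent $\frac1{n-1}$.
\end{corollary}

\begin{proof}
Let $l$ be the maximal rank of $\nu$. Since $\nu$ is exact, $l\le n-1$. We
claim that the semipositive form
$df\wedge d^cf\wedge\nu^l\wedge\omega^{n-l-1}$ vanishes. For $l=n-1$ this is
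the hypothesis. For $l<n-1$ it follows from Stokes' formula applied to
$d^cf\wedge\nu^l\wedge\omega^{n-l-1}$, because $\nu^{l+1}=0$.

Hence, at the points where $\nu$ has rank $l$, the form $df$ vanishes on the
kernel of $\nu$. This means that $\theta\wedge\nu^l=0$. The nonzero smooth
positive form $T=\nu^l\wedge\omega^{n-l-1}$ therefore satisfies
$d_{-\theta}T=(n-l)\,\theta\wedge T=0$, and Corollary \ref{currents} applies.
\end{proof}

It remains to prove that the exponent in Theorem \ref{structure} is optimal.

\begin{proposition}
An Oeljeklaus--Toma manifold with one complex place has no asymptotic
potential, and no Green function of exponent $b>\frac1{n-1}$.
\end{proposition}

\begin{proof}
Such manifolds exist in every dimension $n=s+1\ge2$ \cite{OT}. They are
quotients of $\mathbb H^s\times\C$ by maps
\[
(w_j,z)\mapsto(\alpha_jw_j+a_j,\ \alpha_0z+a_0),
\]
where $\alpha_j>0$ and $a_j\in\R$ for $j\ge1$, and
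$|\alpha_0|^2\alpha_1\cdots\alpha_s=1$. Put $y_j=\operatorname{Im}w_j$ and
$Y=y_1\cdots y_s$. The LCK structure is given by
$\tilde\omega=dd^c(|z|^2+1/Y)$ and $f=-\log Y$. The function $f$ is psh and
does not depend on $z$, so Corollary \ref{semipos} gives the first statement.

The Euclidean volume form $dV$ has weight $-1$, and the vector field
$\sum_jy_j\,\partial/\partial w_j$ is invariant. Hence the formula
\[
dd^cG\wedge S=Y^{-b-1}\sum_{j,l}y_jy_l\,
\frac{\partial^2G}{\partial w_j\partial\bar w_l}\,dV,
\]
for arbitrary functions $G$, defines a semipositive $(n-1,n-1)$-form $S$ of
weight $b$. By Euler's identity,
\[
dd^cS=\frac14\sum_{j,l}\frac{\partial^2(y_jy_lY^{-b-1})}{\partial y_j\partial y_l}\,dV
=\frac{sb(sb-1)}4\,Y^{-b-1}dV ,
\]
which is positive for $b>1/s$. A Green function $G$ of exponent $b$ would
then give $0\le\int_Mdd^cG\wedge S=\int_MG\,dd^cS<0$.
\end{proof}

\begin{remark}
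For $n=2$, the function $G$ of Theorem \ref{structure} has weight $-1$. The
positive measure $dd^cG\wedge\tilde\omega$ then descends to $M$ and is exact,
so $G$ is pluriharmonic. If $M$ has algebraic dimension zero and
$\Gamma\cong\Z$, Brunella's theorem \cite{Br} shows that $M$ is a possibly
blown-up Inoue surface.

A Kato surface is diffeomorphic to a blown-up Hopf surface, so its twisted
Betti numbers do not depend on $t\ne0$. By (iii), it has an asymptotic
potential for each of its LCK metrics. Some Kato surfaces also have Green
functions \cite{DO}. Thus a Green function of small exponent does not exclude
an asymptotic potential.
\end{remark}

\end{document}
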